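# A one-move proof of the Bıyıkoğlu–Leydold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bıyıkoğlu and Leydold proved that a connected graph with the largest spectral radius for its degree sequence has a breadth-first ordering along which the Perron vector and the degrees are non-increasing. We prove this with a single rearrangement: pair up the private neighbours of two vertices, and give the heavier member of each pair to the heavier vertex. This move replaces the shifting lemma, the switching lemma and the case analysis for finding a switch that keeps the graph connected. We also give short deductions of the two accompanying theorems on trees.

## 1. The theorem and its known proofs

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, $N[v]=N(v)\cup\{v\}$, and $d(v)=|N(v)|$. Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$. If $G$ is connected, this eigenvalue has a unique positive unit eigenvector $f$, the *Perron vector*. We call $f(v)$ the *weight* of $v$. "Heavier" always means strictly heavier.

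Let $\mathcal C_\pi$ be the class of connected graphs with degree sequence $\pi=(d_0\ge\dots\ge d_{n-1})$. A graph is *extremal* if it maximizes $\lambda$ in its class $\mathcal C_\pi$.

A *breadth-first ordering* is a list of the vertices made as follows. Start with one vertex, the root, and process the listed vertices in order. Processing $v$ appends its neighbours that are not yet listed. These are the *children* of $v$, and $v$ is their *parent*. Thus children of earlier vertices precede children of later ones, which is condition (B1) of [1]. A *BFD-ordering* is a breadth-first ordering along which the degrees are non-increasing, which is condition (B2).

**Theorem 1** (Bıyıkoğlu–Leydold [1, Theorem 1]). *Every extremal graph has a BFD-ordering $\prec$ such that its Perron vector $f$ satisfies*
$$f(u)>f(v)\ \Longrightarrow\ u\prec v\ \Longrightarrow\ d(u)\ge d(v).$$

### Previous proofs

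The proofs I know use two operations, each with its own perturbation lemma. *Shifting* moves edges from one vertex to another, and *switching* exchanges the ends of two edges. The main difficulty is to find a switch that leaves the graph simple and connected.

- The original proof [1] uses five lemmas. The last finds the switch through two preliminary claims and four cases.
- Li, Chen and Meng [2, Section 2] extend the theorem to the matrices $\alpha D+(1-\alpha)A$, where $D$ is the diagonal degree matrix and $0\le\alpha<1$. They use six lemmas, and find the switch through three claims and four subcases.
- Huang and Liu [3, Section 3] treat $A+\beta D$ with $\beta\ge0$, and also allow joins with a clique. They quote both perturbation lemmas and prove a degree lemma. They then run an induction with a three-case choice of switch and a separate relabelling argument for ties. A further switching argument orders each layer.

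### What is new

The contribution is the proof in Section 2, which uses one rearrangement and one computation. Earlier proofs fix an edge to be switched and then search for a suitable partner. We pair all the relevant edges in advance, so that the same move controls both the degrees and the weights of neighbours. No partner has to be found, and ties need no separate argument.

Apart from the existence and uniqueness of the Perron vector, we use only Rayleigh's principle, in this form:

> **(R)** Let $B$ be a real symmetric matrix with all eigenvalues at most $\lambda$. If $f$ is a unit vector with $f^{\mathsf T}Bf\ge\lambda$, then $Bf=\lambda f$.

Indeed, $\lambda I-B$ is positive semidefinite and $f^{\mathsf T}(\lambda I-B)f\le0$, so $(\lambda I-B)f=0$.

## 2. The proof

**Lemma.** *Let $G$ be extremal with Perron vector $f$, and let $x,y$ be distinct vertices with $f(x)\ge f(y)$. Then:*

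(a) *$d(x)\ge d(y)$.*

(b) *If $f(x)>f(y)$ and $v\in N(y)\setminus N[x]$, then $x$ has a neighbour heavier than $v$.*

*Proof.* List the private neighbours of $x$ and of $y$:
$$N(x)\setminus N[y]=\{x_1,\dots,x_p\},\qquad N(y)\setminus N[x]=\{y_1,\dots,y_q\}.$$
Then $d(x)-d(y)=p-q$. Fix a shortest $x$–$y$ path $P$. If its length is at most $2$, it contains no private neighbour. Otherwise, number the lists so that $P=x\,x_1\cdots y_1\,y$. With the convention $f(x_i)=0$ for $i>p$, put
$$S=\{1\le i\le q:\ f(y_i)\ge f(x_i)\},\qquad \delta=\sum_{i\in S}\bigl(f(y_i)-f(x_i)\bigr)\ge0 .$$

For every $i\in S$, replace the edge $yy_i$ by $xy_i$ and, if $i\le p$, the edge $xx_i$ by $yx_i$. The new edges were absent from $G$, so the result is a simple graph $H$.

The graph $H$ has the same degree sequence as $G$. If $q\le p$, no degree changes. If $q>p$, then $S$ contains $p+1,\dots,q$, so $x$ and $y$ exchange degrees.

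The graph $H$ is connected. It contains either $P$ or $P$ with its interior reversed, so $x$ and $y$ lie in one component, and we have only moved ends of edges between $x$ and $y$.

Hence $\lambda(H)\le\lambda(G)$ by extremality. On the other hand,
$$f^{\mathsf T}A(H)f=\lambda(G)+2\delta\,\bigl(f(x)-f(y)\bigr)\ge\lambda(G).\tag{1}$$
So (R) gives
$$A(H)f=\lambda(G)f=A(G)f.\tag{2}$$

At the vertex $x$, equation (2) says $\delta=0$. Thus $q\le p$, since an index $i$ with $p<i\le q$ would contribute $f(y_i)>0$ to $\delta$. This proves (a).

At a vertex $y_i$ with $i\in S$, equation (2) says $f(x)=f(y)$. So if $f(x)>f(y)$, then $S$ is empty, that is, $f(x_i)>f(y_i)$ for every $i\le q$. This proves (b). ∎

*Proof of Theorem 1.* Run breadth-first search from a vertex of maximum weight, appending the children of each vertex in order of non-increasing weight. By (a), it suffices to show that $f$ is non-increasing along the resulting list.

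Suppose not. Let $y$ be the first vertex for which some later vertex $x$ is heavier. Then $y$ is not the root, so it has a parent $v$, and $v\prec y\prec x$. Every neighbour of $x$ comes strictly after $v$. Otherwise $x$ would be a child of a vertex before $v$, or a heavier sibling of $y$, and would precede $y$.

In particular $v\in N(y)\setminus N[x]$, so by (b) some neighbour of $x$ is heavier than $v$. This neighbour comes after $v$, which contradicts the choice of $y$. ∎

The proof works for every root of maximum weight and every way of breaking ties among siblings.

## 3. Trees

For completeness we deduce the other two theorems of [1]. Both follow from an explicit formula for the parent of a vertex. In particular, the majorization theorem does not need the chain of intermediate degree sequences used in [1].

Let $\pi$ be the degree sequence of a tree on $n\ge2$ vertices. Every graph in $\mathcal C_\pi$ has $n-1$ edges and so is a tree.

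**Theorem 2** ([1, Theorem 2]). *A tree in $\mathcal C_\pi$ is extremal if and only if it has a BFD-ordering. This tree is unique up to isomorphism, and its Perron vector is non-increasing along every BFD-ordering.*

*Proof.* Take any tree in $\mathcal C_\pi$ with a BFD-ordering, and name its vertices $0,\dots,n-1$ in that order. The root has $d_0$ children, and each vertex $k\ge1$ has $d_k-1$. Put $s_{-1}=0$ and $s_k=d_0+\dots+d_k-k$ for $k\ge0$. The children of $k$ are then the vertices $j$ with $s_{k-1}<j\le s_k$. So the parent of $j\ge1$ is
$$a(j)=\min\{k:\ s_k\ge j\}.\tag{3}$$
The labelled tree therefore depends only on $\pi$. Call it $T_\pi$.

An extremal tree exists by finiteness. By Theorem 1, every extremal tree can be labelled so that it equals $T_\pi$ and its Perron vector satisfies $f(0)\ge\dots\ge f(n-1)$. All the assertions follow. ∎

**Theorem 3** ([1, Theorem 3]). *Let $\pi\ne\pi'$ be degree sequences of trees on $n$ vertices, with $d_0+\dots+d_k\le d'_0+\dots+d'_k$ for all $k$. Then $\lambda(T_\pi)<\lambda(T_{\pi'})$.*

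*Proof.* Let $A,A'$ be the adjacency matrices of $T_\pi,T_{\pi'}$, and let $f$ be the Perron vector of $T_\pi$. Since $s_k\le s'_k$ for all $k$, formula (3) gives $a'(j)\le a(j)$. As $f$ is positive and non-increasing,
$$f^{\mathsf T}A'f=2\sum_{j\ge1}f(j)f(a'(j))\ \ge\ 2\sum_{j\ge1}f(j)f(a(j))=\lambda(T_\pi).$$
If $\lambda(T_{\pi'})\le\lambda(T_\pi)$, then (R) gives $A'f=Af$.

Let $k$ be the first index with $d_k\ne d'_k$. Then $s_i=s'_i$ for $i<k$, and $s_k<s'_k$. In passing from $T_\pi$ to $T_{\pi'}$, the vertex $k$ therefore keeps its parent (if it has one), keeps all its children, and gains a child. So $(A'f)(k)>(Af)(k)$, a contradiction. ∎

## 4. Other matrices

The same proofs give Theorems 1–3 for $A+\beta D$ with any $\beta\ge0$. This includes the signless Laplacian and, after scaling, $\alpha D+(1-\alpha)A$ for $0\le\alpha<1$. These extensions are known [2, 3]. Only the following changes are needed.

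In the Lemma, put $c=\max(q-p,0)$. The move raises $d(x)$ by $c$, lowers $d(y)$ by $c$, and changes no other degree. So the quadratic form in (1) gains the term $\beta c\,(f(x)^2-f(y)^2)\ge0$. At $x$, equation (2) becomes $\delta+\beta cf(x)=0$, which again forces $\delta=0$. At $y_i$ it is unchanged. The proofs of Theorems 1 and 2 then apply as written.

In Theorem 3, the edge from $j$ to its parent contributes
$$2f(j)f(a(j))+\beta\bigl(f(j)^2+f(a(j))^2\bigr)$$
to the quadratic form, and this is still increasing in $f(a(j))$. The difference at the vertex $k$ gains the term $\beta(d'_k-d_k)f(k)\ge0$, so it remains positive.

## 5. Sources of the ideas

The weight-ordered breadth-first search comes from [1]. Testing a modified graph on the old Perron vector, and settling equality with the eigenvalue equation, is standard and is used there too. The two conclusions of our Lemma are slight strengthenings of [1, Lemmas 5 and 6]; the new step is their joint proof by pairing.

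Shortest paths are used to protect connectivity in [3]. Reversing the interior of a path is the classical 2-opt move [4]. Our rearrangement can be viewed as a version of Kelmans' operation [5] that preserves the degree sequence; that operation moves all private neighbours of one vertex to another. For trees, related exchanges of branches between two vertices are studied systematically in [6].
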